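\documentclass{article}

\usepackage{theorem}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsfonts}

\def\QED{\hfill$\rule{2mm}{3mm}$}
\newenvironment{proof}
{\par\smallskip\noindent{\bf Proof.}\quad}{\QED\par\smallskip}

\theorembodyfont{\rmfamily}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On Cuttings and the Same-Type Lemma\\ for Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cutting lemma of Chazelle and Friedman (Combinatorica, Volume 10, 1990) and the same-type lemma of B\'ar\'any and Valtr (Discrete \& Computational Geometry, Volume 19, 1998) are two of the main tools for studying partitions of point sets by hyperplanes. Their proofs introduce auxiliary points, lines and hyperplanes. In an oriented matroid of rank at least $4$, such auxiliary objects need not exist.

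In this paper, we show that both lemmas nevertheless follow from the oriented matroid axioms, in every rank. The covectors of any oriented matroid of rank $d+1$ on $n$ elements can be divided into $O(t^d)$ classes, each crossed by at most $n/t$ elements, and the exponent $d$ is optimal. It follows that the classical $O((mn)^{d/(d+1)}+m+n)$ bound for point-hyperplane incidences holds in every orientable matroid. We also prove a polynomial regularity lemma, a polynomial same-type lemma and a positive fraction Erd\H{o}s-Szekeres theorem for all uniform oriented matroids, with better exponents for degree-$k$ oriented matroids (signotopes).
\end{abstract}

\section{Introduction}
Which properties of points and hyperplanes are consequences of the oriented matroid axioms? In the plane, pseudolines can take over the role of lines in many constructions, and a large part of discrete geometry survives. Miyata~\cite{Mi17} studied the corresponding question for points and graphs of polynomials of degree $k$. Starting from the higher-order Erd\H{o}s-Szekeres theorem of Eli\'a\v{s} and Matou\v{s}ek~\cite{EM13}, he isolated a class of oriented matroids of rank $k+2$, the \emph{degree-$k$ oriented matroids}, and represented them by points and curves in the plane. They coincide with the $(k+2)$-signotopes of Felsner and Weil~\cite{FW01}.

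General oriented matroids of higher rank are much less well behaved. Three points of a pseudoplane arrangement need not lie on a new pseudoplane~\cite{GP81}, a pseudoplane need not have a parallel through a given vertex, and adjoints need not exist (see \cite[Chapters 7 and 10]{BLSWZ99}). Recently, Gu and Knauer~\cite{GK26} disproved the simplex conjecture of Las Vergnas and the mutation conjecture of Cordovil and Las Vergnas. The standard divide-and-conquer arguments of discrete geometry triangulate cells or cut point sets with new hyperplanes, so they rely on exactly the kind of construction that is missing.

In this paper, we prove that their basic conclusions hold all the same. Our first result is an optimal \emph{cutting lemma} (Theorem~\ref{thm:cutting}): the covectors of an arbitrary oriented matroid of rank $d+1$ on $n$ elements can be partitioned into $O(t^d)$ classes so that at most $n/t$ elements have a nonconstant sign on any one class. The main idea is a substitute for the ray from a vertex of a cell through a point of that cell. We walk from the point \emph{towards the antipode of the vertex}. Such a walk always exists, and it has the one property of the ray that is needed. As an application, we extend the classical point-hyperplane incidence bound to all oriented matroids (Theorem~\ref{thm:incidence}).

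We then turn from sets of covectors to sets of elements. We prove a regularity lemma for chirotopes (Theorem~\ref{thm:regularity}) and a \emph{same-type lemma} (Theorem~\ref{thm:sametype}): any $m$ disjoint sets in a uniform oriented matroid of rank $d+1$ have subsets of relative size $\Omega(m^{-d^3})$ all of whose transversals define the same chirotope. For degree-$k$ oriented matroids, the relative size is $\Omega(m^{-2(k+1)})$. A positive fraction version of the higher-order Erd\H{o}s-Szekeres theorem follows (Corollary~\ref{cor:es}).

\subsection*{Related work}
For real hyperplanes, optimal cuttings are due to Chazelle and Friedman~\cite{CF90}; for pseudolines and other planar curves, see \cite{CEGSW90,BS95}. Our simplices imitate the bottom-vertex triangulation used by Clarkson~\cite{C88}, and our sampling argument is the exponential decay method of \cite{CF90,AMS98}. The real incidence bound is due to Brass and Knauer~\cite{BK03} and Apfelbaum and Sharir~\cite{AS07}. Our deduction of it uses a theorem of Fox, Pach, Sheffer, Suk and Zahl~\cite{FPSSZ17}.

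The same-type lemma for point sets was proved by B\'ar\'any and Valtr~\cite{BV98}. Bukh and Vasileuski~\cite{BV24} obtained the relative size $\Omega(m^{-d^2})$ by combining polynomial partitioning with the local lemma, and we borrow their use of the local lemma. Polynomial regularity lemmas for semialgebraic relations are due to Fox, Pach and Suk~\cite{FPS16}. In rank $3$, a positive fraction Erd\H{o}s-Szekeres theorem for pseudoconfigurations is proved in \cite{HMPT20}. To our knowledge, the results of this paper were not known for general oriented matroids in any rank greater than $3$.

\subsection*{Notation}
Below, $X$ and $X'$ are sign vectors on a finite set $E$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on the rank unless we say otherwise.
\begin{itemize}[itemsep=0mm,leftmargin=*]
\item $[m]:=\{1,\dots,m\}$ and $X^0:=\{e\in E\mid X(e)=0\}$.
\item $X\le X'$: we have $X(e)\in\{0,X'(e)\}$ for all $e$.
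\item $X\circ X'$: the sign vector that equals $X$ outside $X^0$ and $X'$ on $X^0$.
\item $X|_R$, ${\cal M}|_R$, ${\cal M}/R$: restriction to $R$ and contraction of $R$.
\item An element $e$ \emph{crosses} a set $C$ of sign vectors if $X(e)$ is not the same for all $X\in C$.
\item $X$ \emph{splits} a set $Y\subset E$ if it takes both values $+$ and $-$ on $Y$.
\end{itemize}

\section{Preliminaries}
We list the facts about oriented matroids that we use. All of them can be found in \cite{BLSWZ99}. Let ${\cal M}$ be a loop-free oriented matroid of rank $d+1$ on $E$.

By the topological representation theorem, the nonzero covectors of ${\cal M}$ are the sign vectors of the cells of a centrally symmetric arrangement of pseudospheres in $S^d$. The vertices are the \emph{cocircuits} and the $d$-dimensional cells are the \emph{topes}. A nonempty intersection of one or more open sides of the pseudospheres is contractible \cite[Chapter 5]{BLSWZ99}.

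Covectors are closed under negation and composition, and every nonzero covector is a composition of cocircuits below it. They satisfy \emph{elimination}: if $X(e)=-X'(e)\neq0$, then there is a covector $Z$ with $Z(e)=0$ that agrees with $X\circ X'$ wherever $X$ and $X'$ do not have opposite nonzero signs. A covector $Z$ and a vector $\Gamma$ are \emph{orthogonal}: the products $Z(e)\Gamma(e)$ are all zero or include both signs.

Suppose that ${\cal M}$ is uniform. Then a nonzero covector has at most $d$ zeros, with equality exactly for cocircuits, and changing its zeros arbitrarily gives a covector. A nonzero vector has at least $d+2$ nonzero entries, and each $(d+2)$-set supports exactly one pair of opposite circuits. If $d\ge1$, then any tope can be changed into any other through a sequence of topes, by flipping each element on which they differ exactly once and no other element \cite[Proposition 4.2.3]{BLSWZ99}. At each step, setting the flipped element to zero gives a covector.

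\begin{defn}(Lexicographic extensions \cite[Section 7.2]{BLSWZ99})\\
Let $e_1,\dots,e_q$ be a spanning sequence of elements and let $\alpha_1,\dots,\alpha_q\in\{+,-\}$. The extension by $p=[e_1^{\alpha_1},\dots,e_q^{\alpha_q}]$ is the single element extension in which each cocircuit $X$ of ${\cal M}$ receives the value $X(p)=\alpha_iX(e_i)$, where $i$ is the first index with $X(e_i)\ne0$.
\end{defn}
The same rule extends every nonzero covector $X$ to a covector. Indeed, take a cocircuit below $X$ that is nonzero at $e_i$, and compose its extension with any extension of $X$. The element $p$ lies on no hyperplane spanned by old elements, so these extensions preserve uniformity.

\begin{thm}{\rm (Duality for oriented matroid programs \cite[Theorem 10.1.13]{BLSWZ99})}\\
\label{thm:duality}
Consider an oriented matroid on $A\cup\{f,g\}$ in which $g$ is not a loop and $f$ is not a coloop. Suppose that, among the covectors that are nonnegative on $A$, some covector has $X(g)=+$ and none has $X(g)=0$ and $X(f)=+$. Then there are a covector $X$ and a vector $\Gamma$, both nonnegative on $A$, such that $X(g)=+$, $\Gamma(f)=+$, and $X(e)\Gamma(e)=0$ for all $e\in A$.
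\end{thm}

\section{Definition of canonical simplices}
\label{sec:simplices}
In this section, ${\cal M}$ is uniform of rank $d+1\ge2$ on $E$, and $B=\{b_0,\dots,b_d\}$ is a fixed basis. For each set $R$ with $B\subset R\subset E$, we cover the topes of ${\cal M}$ that are positive on $B$ by $O(|R|^d)$ ``simplices''. A simplex will be only a list of vertices. No pseudosphere is added to bound it.

Extend ${\cal M}$ by $g=[b_0^+,\dots,b_d^+]$, and then by one more lexicographic element $f$. The result ${\cal N}$ is uniform, and we regard the cocircuits of ${\cal M}$ also as cocircuits of ${\cal N}$. By the choice of $g$, every nonzero covector of ${\cal N}$ that is nonnegative on $B$ is positive at $g$.

\begin{defn}(Optimal vertices)\\
A \emph{face of $R$} is a nonzero covector $F$ of ${\cal M}|_R$ that is nonnegative on $B$. A \emph{vertex of $F$} is a cocircuit $V$ of ${\cal M}$ with $V^0\subset R$ and $V|_R\le F$. Let $\Gamma_V$ be the circuit of ${\cal N}$ with support $V^0\cup\{f,g\}$ and $\Gamma_V(f)=+$. The vertex $V$ is \emph{optimal for $F$} if $\Gamma_V(e)=F(e)$ for all $e\in V^0\setminus F^0$.
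\end{defn}

\begin{prop}
Every face of $R$ has exactly one optimal vertex.
\end{prop}
\begin{proof}
Take $({\cal N}|_{R\cup\{f,g\}})/F^0$, reoriented so that $F$ is positive on $A=R\setminus F^0$. The hypotheses of Theorem~\ref{thm:duality} hold because $B\subset R$. Lift the resulting $X$ and $\Gamma$ to ${\cal N}|_{R\cup\{f,g\}}$. The support of $\Gamma$ lies in $(X^0\cap R)\cup\{f,g\}$ and has at least $d+2$ elements. Hence $X$ has exactly $d$ zeros in $R$, and it gives an optimal vertex.

Suppose that $V\neq V'$ are both optimal. Both are positive at $g$, so their zero sets differ. Eliminate $g$ between $V'$ and $-V$ to obtain $Z$. For $e\in V^0$ we have $Z(e)\Gamma_V(e)=V'(e)\Gamma_V(e)\ge0$, and at least one of these products is positive. Orthogonality gives $Z(f)=-$. The same argument with $\Gamma_{V'}$ gives $Z(f)=+$, a contradiction.
\end{proof}

\begin{defn}(Canonical simplices)\\
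Let $F_0<F_1<\dots<F_d$ be a chain of faces of $R$. Write $F_i^0=\{e_{i+1},\dots,e_d\}$, put $s_i=F_d(e_i)$, and let $V_i$ be the optimal vertex of $F_i$. We call
\[ \sigma=(e_1,\dots,e_d;\ s_1,\dots,s_d;\ V_0,\dots,V_d) \]
a \emph{canonical simplex of $R$}, and denote the set of these by ${\cal S}(R)$. Put
\[ D(\sigma):=V_0^0\cup\dots\cup V_d^0,\qquad
K(\sigma):=\{e\in E\mid \{+,-\}\subset\{V_0(e),\dots,V_d(e)\}\}. \]
\end{defn}
The face $F_i$ is recovered from $V_0|_R$ by writing $s_1,\dots,s_i$ at $e_1,\dots,e_i$. In particular,
\begin{equation}
\label{eq:count}
|{\cal S}(R)|\le 2\binom{|R|}{d}\,d!\,2^d\le 2^{d+1}|R|^d .
\end{equation}

\begin{prop}{\rm (Locality)}\\
\label{prop:local}
Let $\sigma$ be a canonical simplex of some set, and let $B\subset R\subset E$. Then $\sigma\in{\cal S}(R)$ if and only if $D(\sigma)\subset R$ and $K(\sigma)\cap R=\emptyset$.
\end{prop}
\begin{proof}
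The conditions are necessary because all $V_i$ are vertices of $F_d$. Conversely, assume them, and define $F_i$ from $V_0|_R$ as above. These are faces of $R$. For $e\in R\setminus V_0^0$ we have $V_i(e)\in\{0,F_i(e)\}$, since $F_i(e)=V_0(e)$ and $e\notin K(\sigma)$. The remaining requirements for $V_i$ to be the optimal vertex of $F_i$ involve only the signs of $F_i$ on $D(\sigma)$. These signs do not depend on $R$, so the requirements hold.
\end{proof}

The next lemma is the key to the paper. It says that every tope is ``in the convex hull'' of a canonical simplex, as far as the elements of ${\cal M}$ can tell.

\begin{lem}{\rm (Covering property)}\\
\label{lem:cover}
Let $T$ be a tope of ${\cal M}$ that is positive on $B$. There is a simplex $\sigma\in{\cal S}(R)$ with $F_d=T|_R$ such that no $e\in E$ satisfies $V_0(e)=\dots=V_d(e)=-T(e)$.
\end{lem}
\begin{proof}
We construct covectors $X_d=T,X_{d-1},\dots,X_0$ of ${\cal M}$ such that $X_i$ has exactly $d-i$ zeros, all in $R$, and the restrictions $F_i:=X_i|_R$ form a chain of faces. With $V_i$ the optimal vertex of $F_i$, we will also have, for $i\ge1$,
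\begin{equation}
\label{eq:keep}
V_i(e)=-X_i(e)\ne0\quad\Longrightarrow\quad X_{i-1}(e)=X_i(e).
\end{equation}

Suppose that $X_i$ is given and $i\ge1$. Since $V_i$ vanishes on $X_i^0$, both $X_i$ and $(-V_i)\circ X_i$ are topes of the uniform oriented matroid ${\cal M}/X_i^0$, which has rank $i+1\ge2$. Walk from the first to the second, flipping each element on which they differ once. The flipped elements are exactly those with $V_i(e)=X_i(e)\neq0$. They include an element of $R$, because $V_i|_R$ is nonzero and $V_i|_R\le X_i|_R$. Stop at the first step that flips an element of $R$, set this element to zero, and call the resulting covector $X_{i-1}$. No other element of $R$ has changed, so $F_{i-1}<F_i$. No element with $V_i(e)=-X_i(e)\ne0$ has changed, so \eqref{eq:keep} holds.

The last covector $X_0$ is a cocircuit with all zeros in $R$, and hence $V_0=X_0$. If $V_i(e)=-T(e)$ for all $i\ge1$, then \eqref{eq:keep} gives successively $X_i(e)=T(e)$ for $i=d,\dots,0$. Thus $V_0(e)=T(e)$.
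\end{proof}

\section{Cutting lemma for oriented matroids}

\subsection*{Step 1: Topes of uniform oriented matroids admit optimal cuttings}
In this step, ${\cal M}$ is uniform of rank $d+1\ge2$ on a set $E$ of $n$ elements.

\begin{lem}
\label{lem:decay}
For $1\le t\le n$, the topes of ${\cal M}$ can be partitioned into classes $C$, each equipped with $d+1$ cocircuits, so that the following hold. The set $K(C)$ of elements at which these cocircuits take both signs contains every element that crosses $C$, and
\[ \sum_C \exp\Bigl(\frac{t\,|K(C)|}{2n}\Bigr)=O(t^d). \]
For $t=n$, all sets $K(C)$ are empty.
\end{lem}
\begin{proof}
We treat the $2^{d+1}$ sign patterns on a basis $B$ separately. After reorientation, it suffices to partition the topes that are positive on $B$. Given $R\supset B$, assign each of them to a simplex $\sigma\in{\cal S}(R)$ as in Lemma~\ref{lem:cover}. The topes assigned to $\sigma$ agree on $R$. If $e\notin R\cup K(\sigma)$, then $V_0(e),\dots,V_d(e)$ are equal and nonzero, and by the lemma all these topes have that same sign at $e$. Hence only elements of $K(\sigma)$ cross the class.

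Let $R_p$ consist of $B$ and of each other element independently with probability $p$. By Proposition~\ref{prop:local}, a simplex $\sigma$ belongs to ${\cal S}(R_p)$ with probability $p^{|D(\sigma)\setminus B|}(1-p)^{|K(\sigma)|}$. We have $|D(\sigma)|\le d(d+1)$ and $(1-p)e^{p/2}\le 1-p/2$. Comparing term by term gives
\[ \mathbb{E}\sum_{\sigma\in{\cal S}(R_p)}e^{p|K(\sigma)|/2}\ \le\ 2^{d(d+1)}\,\mathbb{E}\,|{\cal S}(R_{p/2})|. \]
For $p=t/n$, the right-hand side is $O(t^d)$ by \eqref{eq:count}. Choose an outcome for which the sum is at most its expectation. If $t=n$, then $R_p=E$, and every $K(\sigma)$ is empty.
\end{proof}

\begin{prop}
\label{prop:uniform}
For $t\ge1$, the topes of ${\cal M}$ can be partitioned into $O(t^d)$ classes $C$, each equipped with a set $K(C)\subset E$ and a list $W(C)$ of at most $2d+2$ cocircuits, such that
\begin{itemize}[itemsep=0mm]
\item[(i)] $|K(C)|\le n/t$, and every element that crosses $C$ is in $K(C)$;
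\item[(ii)] whether $e\in K(C)$ is determined by the signs $(V(e))_{V\in W(C)}$.
\end{itemize}
\end{prop}
\begin{proof}
We first note a weaker bound. Lemma~\ref{lem:decay} with parameter $\tau$ gives $O(\tau^d)$ classes with $|K(C)|=O(n\log(2\tau)/\tau)$. Given $u\ge1$, take $\tau=\min\{Au^2,n\}$ for a large constant $A$. This yields $O(u^{2d})$ classes with $|K(C)|\le n/u$.

If $t\ge n$, the proposition follows from Lemma~\ref{lem:decay} with parameter $n$. Otherwise, apply the lemma with parameter $t$ and put $u_C=t|K(C)|/n$. Keep the classes with $u_C\le1$, and subdivide each other class $C$ as follows.

If $|K(C)|\le d$, divide $C$ into its at most $2^d$ topes, with empty sets $K$. If $|K(C)|>d$, apply the weaker bound to ${\cal M}|_{K(C)}$ with $u=u_C$, and divide the topes of $C$ according to the class $C'$ of their restriction to $K(C)$. Each new class is crossed only by elements of $K(C')$, and $|K(C')|\le|K(C)|/u_C=n/t$. Its list consists of the cocircuits of $C$ and those of $C'$, the latter extended to $E$, so (ii) holds. The total number of classes is
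\[ O\Bigl(\sum_C(1+u_C^{2d})\Bigr)=O\Bigl(\sum_Ce^{u_C/2}\Bigr)=O(t^d). \]
\end{proof}

\subsection*{Step 2: Arbitrary covectors reduce to topes of uniform oriented matroids}

\begin{thm}{\rm (Cutting lemma)}\\
\label{thm:cutting}
Let ${\cal M}$ be any oriented matroid of rank at most $d+1$ on $n$ elements, and let $t\ge1$. The covectors of ${\cal M}$ can be partitioned into $O(t^d)$ classes, each of which is crossed by at most $n/t$ elements.
\end{thm}
\begin{proof}
Loops cross nothing, and in rank at most $1$ there are at most three covectors. We may therefore assume that ${\cal M}$ is loop-free of rank $d+1\geq 2$. Fix a basis $b_0,\dots,b_d$. For each $e\in E$ in turn, add the elements
\[ e'=[e^+,b_0^+,\dots,b_d^+],\qquad e''=[e^+,b_0^-,\dots,b_d^-]. \]
No new element lies on a hyperplane spanned by earlier elements. Hence the restriction ${\cal M}'$ to the $2n$ new elements is uniform of rank $d+1$.

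The lexicographic rule sends each nonzero covector $X$ of ${\cal M}$ to a tope $T_X$ of ${\cal M}'$. If $X(e)\ne0$, then $T_X(e')=T_X(e'')=X(e)$. If $X(e)=0$, then $T_X(e')=-T_X(e'')$. Thus these two signs determine $X(e)$. Apply Proposition~\ref{prop:uniform} to ${\cal M}'$ with parameter $2t$, classify $X$ by the class of $T_X$, and give the zero covector its own class. If $e$ crosses a class, then $e'$ or $e''$ crosses the corresponding class of topes. This happens for at most $2n/(2t)$ elements $e$.
\end{proof}

For $t=n+1$, all classes are singletons. Since a uniform oriented matroid has $2\binom nd$ cocircuits, the exponent $d$ cannot be lowered.

\subsection*{Step 3: Cuttings bound the number of incidences}
We also need to count the ways in which the elements can behave on a given list of covectors. For real configurations, this is done by point-hyperplane duality. Here we use topology, in the spirit of the bound on the dual VC-dimension of extremal classes due to Chase, Chornomaz, Hanneke, Moran and Yehudayoff~\cite{CCHMY24}.

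\begin{lem}
\label{lem:patterns}
Let $X_1,\dots,X_z$ be covectors of an oriented matroid of rank at most $d+1$. As $e$ ranges over the elements, $(X_1(e),\dots,X_z(e))$ takes $O(z^d)$ values.
\end{lem}
\begin{proof}
We may assume that there are no loops and that the rank is $d+1$. We claim that for any topes $T_1,\dots,T_{d+2}$, some $s\in\{+,-\}^{d+2}$ is not of the form $\pm(T_1(e),\dots,T_{d+2}(e))$.

Suppose otherwise. Index the proper nonempty faces of the $(d+2)$-dimensional cross-polytope by nonzero sign vectors $\tau$. Let $U_\tau\subset S^d$ be the intersection of all open sides that contain the cells $\tau_iT_i$ for all $i$ with $\tau_i\ne0$. By assumption, there is at least one such side, so $U_\tau$ is contractible. Moreover, $U_{-\tau}=-U_\tau$, and $\tau'\le\tau$ implies $U_{\tau'}\subset U_\tau$. Proceeding by dimension, we can map each face $\tau$ into $U_\tau$, extending the map on its boundary and treating opposite faces symmetrically. This gives an antipodal map $S^{d+1}\to S^d$, contrary to the Borsuk-Ulam theorem.

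Now fix a tope $T$, and let $T_1,\dots,T_{2z}$ be the topes $X_i\circ T$ and $X_i\circ(-T)$. Their signs at $e$ determine all $X_i(e)$. The sets $\{i\mid T_i(e)\ne T(e)\}$ shatter no $d+1$ indices, by the claim applied to the corresponding topes and $T$. By the Sauer-Shelah lemma, there are $O(z^d)$ such sets. Each accounts for at most two sign patterns.
\end{proof}

We use the following result of \cite[Theorem 2.1]{FPSSZ17}. Let $G$ be a $K_{s,s}$-free bipartite graph with sides $P$ and $Q$, and suppose that the neighborhoods of the vertices of $Q$ have at most $cz^d$ distinct traces on any $z$ vertices of $P$, for all $z\geq 1$. Then $G$ has $O_{c,d,s}(|P||Q|^{1-1/d}+|Q|)$ edges.

\begin{thm}{\rm (Incidence bound)}\\
\label{thm:incidence}
Take $m$ covectors of an oriented matroid of rank at most $d+1$ on $n$ elements, where $d\ge2$. If no $s$ of them have $s$ common zeros, then their total number of zeros is
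\[ I=O_{d,s}\bigl((mn)^{d/(d+1)}+m+n\bigr). \]
In particular, this bounds the number of incidences between $n$ points and $m$ flats of an orientable matroid of rank $d+1$ whose incidence graph is $K_{s,s}$-free.
\end{thm}
\begin{proof}
The constants in this proof may depend on $s$. Lemma~\ref{lem:patterns} bounds the traces on sets of covectors. Theorem~\ref{thm:cutting}, with $t=z+1$, shows that there are $O(z^d)$ traces on any $z$ elements. Hence any $m'$ of our covectors have
\begin{equation}
\label{eq:kst}
O(m'n'^{\,1-1/d}+n')\quad\text{and also}\quad O(n'm'^{\,1-1/d}+m')
\end{equation}
zeros on any $n'$ elements. This settles the cases $m\le n^{1/d}$ and $m\ge n^d$.

Otherwise, apply Theorem~\ref{thm:cutting} with $t=(m^d/n)^{1/(d^2-1)}\ge1$, and keep only our $m$ covectors in the classes. The classes with fewer than $s$ members contain $O(t^d)$ covectors in all. These have $O(nt^{d-1}+m)$ zeros, by the second bound in \eqref{eq:kst}. In each remaining class, fewer than $s$ elements vanish identically, and these contribute $O(m)$ zeros in total. Every other zero is at an element that crosses the class. By the first bound in \eqref{eq:kst}, such zeros number $O(m(n/t)^{1-1/d}+nt^{d-1})$. Both $m(n/t)^{1-1/d}$ and $nt^{d-1}$ equal $(mn)^{d/(d+1)}$.
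\end{proof}

\section{Same-type lemma for oriented matroids}
In this section, ${\cal M}$ is uniform of rank $d+1\ge3$ on $E$, with chirotope $\chi$. We put
\[ \gamma:=\begin{cases}2&\text{if ${\cal M}$ is a degree-$k$ oriented matroid, where $k=d-1$,}\\ d^2&\text{otherwise.}\end{cases} \]
The only property of degree-$k$ oriented matroids that we need is Miyata's representation theorem~\cite{Mi17}. It represents the elements by points in the plane, and each pair of opposite cocircuits by the graph of a continuous function. Any two of the graphs meet at most $k$ times, and a cocircuit records, up to a global sign, which points are above, on or below its graph.

\begin{defn}(Homogeneous families)\\
In a uniform oriented matroid of rank $\rho$, pairwise disjoint nonempty sets $Y_1,\dots,Y_\rho$ are \emph{homogeneous} if the chirotope is constant on $Y_1\times\dots\times Y_\rho$.
\end{defn}

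\subsection*{Step 1: Every set has a random partition whose parts are rarely split}

\begin{lem}
\label{lem:dual}
There is a constant $c>0$, depending only on $d$, with the following property. For every nonempty $P\subset E$, every probability measure $\mu$ on the cocircuits and every $t\ge1$, some $Y\subset P$ with $|Y|\ge ct^{-\gamma}|P|$ is split by a set of cocircuits of measure at most $1/t$.
\end{lem}
\begin{proof}
A singleton is never split, so assume $|P|>d$. For each cocircuit $V$, choose a tope of ${\cal M}|_P$ above $V|_P$. This tope splits every subset of $P$ that $V$ splits, so we may regard $\mu$ as a measure on the topes of ${\cal M}|_P$. Apply Proposition~\ref{prop:uniform} to ${\cal M}|_P$ with parameter $2t$. Since $\sum_C\mu(C)|K(C)|\le|P|/(2t)$, at least half of the elements $e\in P$ satisfy
\begin{equation}
\label{eq:light}
\sum_{C\,:\,e\in K(C)}\mu(C)\le 1/t .
\end{equation}
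Choose a tope $T_C$ in each class. Group the elements satisfying \eqref{eq:light} by their signs in all $T_C$ and in all members of all $W(C)$. By Lemma~\ref{lem:patterns}, there are $O(t^{d^2})$ groups. Let $Y$ be a largest one, and fix $e\in Y$. If $e\notin K(C)$, then $Y\cap K(C)=\emptyset$ by (ii). Every tope in $C$ then agrees on $Y$ with $T_C$, which is constant on $Y$. Thus only the classes counted in \eqref{eq:light} can contain a tope that splits $Y$. This proves the lemma with exponent $d^2$.

For a degree-$k$ oriented matroid, we use its planar representation and the cutting lemma for curves (see \cite{CF90,CEGSW90,BS95}). For a weighted family of graphs, any two of which meet at most $k$ times, this lemma partitions the plane into $O(t^2)$ connected cells of dimensions $0$, $1$ and $2$, so that the graphs meeting but not containing any given cell carry at most $1/t$ of the total weight. Let $Y$ consist of the points of $P$ in a most populated cell. A graph that splits $Y$ meets this cell and does not contain it.
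\end{proof}

An \emph{equipartition} is a partition whose parts differ in size by at most one. The following construction is a randomized form of Matou\v{s}ek's greedy construction of simplicial partitions~\cite{Ma92}.

\begin{prop}
\label{prop:partition}
Let $P\subset E$ and $1\le r\le|P|$. There is a random equipartition of $P$ into $r$ parts such that every fixed covector splits $O(r^{1-1/\gamma})$ parts in expectation.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:dual} and the minimax theorem, every nonempty $P'\subset E$ has a random subset, always of size at least $ct^{-\gamma}|P'|$, that each fixed cocircuit splits with probability at most $1/t$.

Prescribe the sizes of the parts and remove the parts one at a time. When $j$ parts remain to be chosen from a set $P'$, the next part has size at most $2|P'|/j$. Put $t=(cj/2)^{1/\gamma}$. If $t\ge1$, choose the part inside a random subset as above, and otherwise choose it arbitrarily. In both cases, a fixed cocircuit splits it with probability $O(j^{-1/\gamma})$. Summing over $j\le r$ proves the assertion for cocircuits.

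For any other nonzero covector $X$, fix a cocircuit $V\le X$. A part that is split by $X$ is split by $V$ or contains one of the $d$ zeros of $V$.
\end{proof}

\subsection*{Step 2: Common tangents detect nonhomogeneous families}
If a family is not homogeneous, then one of its sets is split by a cocircuit through the others. There are too many such cocircuits for a union bound. We show that boundedly many of them suffice. They correspond to the common tangents of separated convex bodies~\cite{CGPPSW94}.

\begin{lem}
\label{lem:transversal}
If $Y_1,\dots,Y_\rho$ are homogeneous in a uniform oriented matroid of rank $\rho\ge1$, then every nonzero covector has a constant nonzero sign on some $Y_i$.
\end{lem}
\begin{proof}
Suppose not. Among the nonzero covectors that split or have a zero in each $Y_i$, choose $Z$ for which $I=\{i\mid Z^0\cap Y_i\neq\emptyset\}$ is largest. Pick zeros $x_i\in Y_i$ for $i\in I$. By uniformity, $|I|\le\rho-1$. If $|I|=\rho-1$, then $Z$ is a cocircuit through the $x_i$ that splits the remaining set, contrary to homogeneity.

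Otherwise, the pseudospheres of the $x_i$ meet in a sphere of dimension at least $1$. Move in this sphere from $Z$ towards $-Z$, and stop on first meeting the pseudosphere of an element of $\bigcup_{i\notin I}Y_i$. The covector at that point still splits or has a zero in each set, and it has zeros in more sets than $Z$. This is a contradiction.
\end{proof}

For the rest of this step, let ${\cal N}$ be a uniform oriented matroid of rank $j\ge1$, let $Y_1,\dots,Y_j$ be pairwise disjoint nonempty sets of its elements, and let $a$ be a further element.

\begin{defn}(Tangents)\\
For $l\in[j]$, an \emph{$l$-cocircuit} is a cocircuit $V$ with $V(a)=+$ that has one zero in each $Y_i$ with $i\ne l$. It is an \emph{$l$-tangent} if it splits none of these sets. We call $l$ \emph{regular} if the sets $Y_i$ with $i\ne l$ are homogeneous in ${\cal N}/a$. (This condition is void for $j=1$.)
\end{defn}
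Note that none of these notions depends on $Y_l$.

\begin{lem}
\label{lem:unique}
Let $l$ be regular, and let $V$ and $V'$ be $l$-cocircuits with zeros $x_i,x_i'\in Y_i$, respectively. If $V(x_i')V'(x_i)\ge0$ for all $i\neq l$, then $V=V'$. In particular, there are at most $2^{j-1}$ $l$-tangents.
\end{lem}
\begin{proof}
Suppose $V\ne V'$, so that $x_i\ne x_i'$ for some $i$. Eliminating $a$ between $V$ and $-V'$ gives a covector $Z$ of ${\cal N}/a$ with $Z(x_i')=V(x_i')$ and $Z(x_i)=-V'(x_i)$ for all $i\ne l$. This covector is nonzero, and it splits or has a zero in each $Y_i$ with $i\ne l$. This contradicts Lemma~\ref{lem:transversal}.

For an $l$-tangent $V$, choose signs $s_i$ with $s_iV\ge0$ on $Y_i$ for $i\ne l$. By the first part, these signs determine $V$.
\end{proof}

The next proof is a complementary pivoting argument in the style of Lemke and Howson~\cite{LH64}. It uses no objective function, so cycling in oriented matroid programs causes no difficulty.

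\begin{lem}
\label{lem:tangent}
Suppose that every $l\in[j]$ is regular and that $Y_1,\dots,Y_j$ are not homogeneous in ${\cal N}$. Then, for some $l$, an $l$-tangent splits $Y_l$.
\end{lem}
\begin{proof}
The chirotope takes opposite values on two transversals that differ in only one position. Hence, for some $l$, an $l$-cocircuit $V$ splits $Y_l$. Choose such a pair $(l,V)$ for which
\[ I:=\{i\mid V\text{ does not split }Y_i\} \]
is largest. We must show that $|I|=j-1$. Suppose instead that there is an index $h\notin I\cup\{l\}$, and put $Q=[j]\setminus(I\cup\{h,l\})$. Let $x_i\in Y_i$ ($i\ne l$) be the zeros of $V$, and for $i\in I$ choose $s_i\in\{+,-\}$ with $s_iV\ge0$ on $Y_i$.

Let ${\cal G}$ be the set of covectors $Z$ such that
\begin{itemize}[itemsep=0mm]
\item $Z(a)=+$, and $Z(x_i)=0$ for $i\in Q$;
\item for $i\in I$, we have $s_iZ\ge0$ on $Y_i$, and $Z$ has a zero in $Y_i$;
\item $Z$ splits both $Y_h$ and $Y_l$.
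\end{itemize}
Each member of ${\cal G}$ has $j-2$ or $j-1$ zeros, and so is an edge or a vertex of the pseudosphere arrangement. We have $V\in{\cal G}$.

First, both ends of an edge in ${\cal G}$ belong to ${\cal G}$. An end $Z$ arises from the edge by setting one more element $z$ to zero. If $z=a$, then $Z$ is a nonzero covector of ${\cal N}/a$ that splits $Y_h$ and has a zero in each $Y_i$ with $i\in I\cup Q$. Since $l$ is regular, this contradicts Lemma~\ref{lem:transversal}. If $z\in Y_h$ and $Z$ does not split $Y_h$, then $(l,Z)$ contradicts the maximality of $I$. If $z\in Y_l$ and $Z$ does not split $Y_l$, then $(h,Z)$ does so. In all other cases, $Z\in{\cal G}$.

Second, every vertex $Z\in{\cal G}$ lies on exactly two edges in ${\cal G}$. The edges at $Z$ are obtained by replacing one zero with a sign. If $Z$ has two zeros in some $Y_i$ with $i\in I$, we stay in ${\cal G}$ exactly when we replace one of these two with $s_i$. Otherwise, exactly one zero of $Z$ is not required by the definition of ${\cal G}$, and we may replace it with either sign.

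Thus ${\cal G}$ is a disjoint union of cycles. The two edges at $V$ have opposite signs at $x_h$. Consequently, the cycle through $V$ contains a vertex $V'\ne V$ with $V'(x_h)=0$. This vertex is an $l$-cocircuit. It has the same zero as $V$ in $Y_i$ for $i\in Q\cup\{h\}$, and it satisfies $s_iV'\ge0$ on $Y_i$ for $i\in I$. Lemma~\ref{lem:unique} gives $V'=V$, a contradiction.
\end{proof}

\subsection*{Step 3: Independent random parts are homogeneous}

\begin{prop}
\label{prop:random}
Let $Y_1,\dots,Y_{d+1}$ be independent random nonempty subsets of fixed pairwise disjoint subsets of $E$. Suppose that every fixed covector of ${\cal M}$ splits each $Y_i$ with probability at most $\delta$. Then $Y_1,\dots,Y_{d+1}$ fail to be homogeneous with probability at most $(d+1)3^d\delta$.
\end{prop}
\begin{proof}
Fix a uniform extension ${\cal M}^+$ of ${\cal M}$ by new elements $a_0,\dots,a_d$. For $1\le j\le d+1$, let ${\cal N}_j={\cal M}^+/\{a_j,\dots,a_d\}$, which has rank $j$. Call a $j$-element set $J\subset[d+1]$ \emph{good} if the sets $Y_i$ with $i\in J$ are homogeneous in ${\cal N}_j$. The empty set is good by convention.

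For $l\in J$ and $j=|J|$, we consider $l$-tangents for the family $(Y_i)_{i\in J}$ in ${\cal N}_j$, with $a=a_{j-1}$. Then $l$ is regular exactly when $J\setminus\{l\}$ is good. Let ${\cal E}_{J,l}$ be the event that $J\setminus\{l\}$ is good and some $l$-tangent splits $Y_l$. If $[d+1]$ is not good, apply Lemma~\ref{lem:tangent} to a minimal set $J$ that is not good. It shows that one of the events ${\cal E}_{J,l}$ occurs.

Condition on all $Y_i$ with $i\ne l$. If $J\setminus\{l\}$ is good, then by Lemma~\ref{lem:unique} there are at most $2^{j-1}$ $l$-tangents. They are now fixed, and their restrictions to $E$ are covectors of ${\cal M}$. By independence, ${\cal E}_{J,l}$ has probability at most $2^{j-1}\delta$. Finally, $\sum_j\binom{d+1}{j}j2^{j-1}=(d+1)3^d$.
\end{proof}

\begin{thm}{\rm (Regularity lemma)}\\
\label{thm:regularity}
Let $P_1,\dots,P_{d+1}\subset E$ be pairwise disjoint sets with at least $r$ elements each. They have equipartitions into $r$ parts such that all but an $O(r^{-1/\gamma})$ fraction of the $r^{d+1}$ choices of one part from each set are homogeneous.
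\end{thm}
\begin{proof}
Partition the sets independently by Proposition~\ref{prop:partition}, and let $Y_i$ be a uniformly random part of $P_i$. Proposition~\ref{prop:random} applies with $\delta=O(r^{-1/\gamma})$. Hence the expected fraction of nonhomogeneous choices is $O(r^{-1/\gamma})$.
\end{proof}

\begin{thm}{\rm (Same-type lemma)}\\
\label{thm:sametype}
Let $P_1,\dots,P_m$ be pairwise disjoint nonempty sets in a uniform oriented matroid of rank $d+1\ge3$. There are subsets $Y_i\subset P_i$ with
\[ |Y_i|=\Omega\bigl(m^{-d^3}|P_i|\bigr) \]
such that any $d+1$ of them are homogeneous. For a degree-$k$ oriented matroid, one can achieve $|Y_i|=\Omega(m^{-2(k+1)}|P_i|)$.
\end{thm}
\begin{proof}
Let $r=\lceil Am^{d\gamma}\rceil$ for a large constant $A$. If $|P_i|<r$, let $Y_i$ be a fixed singleton in $P_i$. Otherwise, let $Y_i$ be a uniformly random part of the partition in Proposition~\ref{prop:partition}, independently for different $i$. In both cases, $|Y_i|\ge|P_i|/(2r)$.

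By Proposition~\ref{prop:random}, any given $d+1$ of the sets fail to be homogeneous with probability at most $p=O(A^{-1/\gamma}m^{-d})$. Each such event is mutually independent of the events with disjoint index sets, and so of all but at most $\Delta=(d+1)m^d$ of the others. For large $A$ we have $4p\Delta\le1$. By the Lov\'asz local lemma~\cite{EL75}, with positive probability none of the events occurs. Finally, $d\gamma=d^3$ in general, and $d\gamma=2(k+1)$ in the degree-$k$ case.
\end{proof}

\begin{cor}{\rm (Positive fraction Erd\H{o}s-Szekeres theorem)}\\
\label{cor:es}
For $m>d\ge2$, there are $c_{m,d}>0$ and $N$ with the following property. Every uniform oriented matroid of rank $d+1$ on an ordered set $E$ with $|E|\ge N$ has subsets $Y_1<\dots<Y_m$, each of size at least $c_{m,d}|E|$, such that $\chi$ takes one and the same value on all increasing $(d+1)$-tuples chosen from distinct sets $Y_i$.
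\end{cor}
\begin{proof}
Let $N$ be the Ramsey number for $m$-element sets and two-colorings of $(d+1)$-tuples. Divide $E$ into $N$ intervals of almost equal size and apply Theorem~\ref{thm:sametype}. Color each $(d+1)$-tuple of the resulting sets by its value of $\chi$, and take $m$ sets whose tuples all have one color.
\end{proof}

Thus every transversal of $Y_1,\dots,Y_m$ is an alternating oriented matroid. In a degree-$k$ oriented matroid, this says that every transversal is $k$th-order monotone, in the convention of \cite{Mi17}.

\section{Concluding remarks}
We have shown that optimal cuttings, the classical incidence bound, polynomial regularity and the same-type lemma require neither coordinates nor any Euclidean property. The only extensions used are lexicographic ones, and these exist in every oriented matroid.

Theorems~\ref{thm:cutting} and \ref{thm:incidence} have the same exponents as the real theorems they extend. Theorem~\ref{thm:sametype} falls short of this: for general oriented matroids its exponent is $d^3$, whereas $d^2$ is known for point sets~\cite{BV24}. The whole loss occurs in Lemma~\ref{lem:dual}. For a real configuration, that lemma holds with $\gamma=d$, by applying the cutting lemma to the spanned hyperplanes. If it holds with $\gamma=d$ for all uniform oriented matroids, then the rest of our proof gives the exponent $d^2$ without change. We do not know whether it does, even in rank $4$.

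\begin{thebibliography}{99}
\small
\bibitem{AMS98} P.~K. Agarwal, J. Matou\v{s}ek and O. Schwarzkopf, Computing many faces in arrangements of lines and segments, SIAM J. Comput. 27 (1998).
\bibitem{AS07} R. Apfelbaum and M. Sharir, Large complete bipartite subgraphs in incidence graphs of points and hyperplanes, SIAM J. Discrete Math. 21 (2007).
\bibitem{BV98} I. B\'ar\'any and P. Valtr, A positive fraction Erd\H{o}s-Szekeres theorem, Discrete Comput. Geom. 19 (1998).
\bibitem{BS95} M. de Berg and O. Schwarzkopf, Cuttings and applications, Internat. J. Comput. Geom. Appl. 5 (1995).
\bibitem{BLSWZ99} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G.~M. Ziegler, Oriented Matroids, 2nd ed., Cambridge University Press, 1999.
\bibitem{BK03} P. Brass and C. Knauer, On counting point-hyperplane incidences, Comput. Geom. 25 (2003).
\bibitem{BV24} B. Bukh and A. Vasileuski, New bounds for the same-type lemma, Electron. J. Combin. 31 (2024).
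\bibitem{CGPPSW94} S.~E. Cappell, J.~E. Goodman, J. Pach, R. Pollack, M. Sharir and R. Wenger, Common tangents and common transversals, Adv. Math. 106 (1994).
\bibitem{CCHMY24} Z. Chase, B. Chornomaz, S. Hanneke, S. Moran and A. Yehudayoff, Dual VC dimension obstructs sample compression by embeddings, Proc. COLT 2024.
\bibitem{CF90} B. Chazelle and J. Friedman, A deterministic view of random sampling and its use in geometry, Combinatorica 10 (1990).
\bibitem{C88} K.~L. Clarkson, A randomized algorithm for closest-point queries, SIAM J. Comput. 17 (1988).
\bibitem{CEGSW90} K.~L. Clarkson, H. Edelsbrunner, L.~J. Guibas, M. Sharir and E. Welzl, Combinatorial complexity bounds for arrangements of curves and spheres, Discrete Comput. Geom. 5 (1990).
\bibitem{EM13} M. Eli\'a\v{s} and J. Matou\v{s}ek, Higher-order Erd\H{o}s-Szekeres theorems, Adv. Math. 244 (2013).
\bibitem{EL75} P. Erd\H{o}s and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in: Infinite and Finite Sets, North-Holland, 1975.
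\bibitem{FW01} S. Felsner and H. Weil, Sweeps, arrangements and signotopes, Discrete Appl. Math. 109 (2001).
\bibitem{FPSSZ17} J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, A semi-algebraic version of Zarankiewicz's problem, J. Eur. Math. Soc. 19 (2017).
\bibitem{FPS16} J. Fox, J. Pach and A. Suk, A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing, SIAM J. Comput. 45 (2016).
\bibitem{GP81} J.~E. Goodman and R. Pollack, Three points do not determine a (pseudo-)plane, J. Combin. Theory Ser. A 31 (1981).
\bibitem{GK26} Q. Gu and K. Knauer, Neither simpliciality nor mutation connectivity: conjectures of Las Vergnas and Cordovil-Las Vergnas fail, arXiv:2609.15850.
\bibitem{HMPT20} A.~F. Holmsen, H. Nassajian Mojarrad, J. Pach and G. Tardos, Two extensions of the Erd\H{o}s-Szekeres problem, J. Eur. Math. Soc. 22 (2020).
\bibitem{LH64} C.~E. Lemke and J.~T. Howson, Equilibrium points of bimatrix games, J. Soc. Indust. Appl. Math. 12 (1964).
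\bibitem{Ma92} J. Matou\v{s}ek, Efficient partition trees, Discrete Comput. Geom. 8 (1992).
\bibitem{Mi17} H. Miyata, On combinatorial properties of points and polynomial curves, arXiv:1703.04963.
\end{thebibliography}

\end{document}
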